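\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{mathptmx}
\usepackage[bookmarks=true]{hyperref}
\hypersetup{colorlinks,citecolor=blue,linkcolor=blue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Ort}{O}
\def\isom{\operatorname{Isom}(\mathbb{H}^n)}
\def\isomp{\operatorname{Isom}^+(\mathbb{H}^n)}
\def\Hy{\mathbb{H}}
\def\R{\mathbb{R}}
\def\Sph{\mathbb{S}}
\def\vol{\operatorname{Vol}}
\def\cO{\mathcal{O}_k}
\def\eps{\varepsilon}

\begin{document}
\title[Finiteness of congruence reflection groups]{A short proof of finiteness of congruence reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Belolipetsky proved that congruence hyperbolic reflection groups fall into finitely many conjugacy classes in each dimension and do not exist in large dimensions. We prove both statements without conformal volume and without formulas for covolumes. The second one is deduced from Coxeter's list of spherical and Euclidean diagrams by an elementary argument, which applies to every reflection group of finite covolume.
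\end{abstract}

\maketitle

\section{Introduction}

By a \emph{reflection group} we mean a discrete subgroup $\Gamma\subset\isom$, $n\ge2$, which is generated by reflections and has finite covolume. The mirrors of its reflections cut $\Hy^n$ into congruent convex pieces. Any one of them is called a \emph{Coxeter polyhedron} of $\Gamma$.

In~\cite{Bel}, Belolipetsky proved two finiteness theorems for the reflection groups that are congruence subgroups: there are finitely many of them, up to conjugacy, for each $n$, and there are none for large $n$. Following~\cite{LMR,Agol,ABSW}, he bounds the covolume from above by combining the spectral gap with the orbifold Li--Yau inequality for conformal volume. With the theorems of Wang and Borel, this gives the first statement. The second needs in addition the super-exponential lower bounds for covolumes of arithmetic groups from~\cite{B1,BE}, which rest on Prasad's volume formula and Bruhat--Tits theory.

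Other proofs are known for each statement. Raimbault~\cite{R}, prompted by the work of Fisher and Hurtado~\cite{FH} on maximal reflection groups, derived the first one from a deep theorem on Benjamini--Schramm convergence of congruence orbifolds~\cite{FHR}. The second is contained in Vinberg's bound $n\le29$ for arithmetic reflection groups~\cite{V84}, and in the bound $n\le995$ of Prokhorov and Khovanskii~\cite{Pr,Kh} for all reflection groups. The latter was recently lowered to $81$ by Guo and Zheng~\cite{GZ} and to $57$ by Kolpakov~\cite{Kol}. These bounds combine inequalities for the numbers of faces of a polyhedron with long case analyses of Coxeter diagrams.

Here we give a simpler proof of both statements; they appear below as Theorems~\ref{thm1} and~\ref{thm2}. For the first we keep the spectral gap and the theorems of Wang and Borel, but replace the theory of conformal volume by one computation with the coordinates of the Klein model. This is Weinberger's method for Neumann eigenvalues~\cite{Wei}, whose hyperbolic version can be found in~\cite{AS}.

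The main novelty is the proof of the second statement. It uses no arithmetic, no spectral theory and no counting of faces, and it treats compact and non-compact polyhedra together. We show that there is an absolute constant $\eps>0$ such that a Coxeter polyhedron of large dimension has points at distance at least $\eps$ from all its walls. Any such point has only $O(n)$ walls nearby, and a random direction is almost parallel to all of them. Because the curvature is negative, a step in this direction does not bring us closer to these walls. So we can keep walking away from a base point while staying at distance at least $\eps$ from the boundary, and the volume must be infinite. A related extremal choice, that of a vertex farthest from an interior point, is used by Kolpakov~\cite{Kol} for compact polyhedra.

Section~\ref{sec:prelim} states the three results that we quote and proves a proposition on diagrams. The theorems are proved in Section~\ref{sec:fin}. In Section~\ref{sec:quant} we recover, with a better constant, the covolume inequality behind the numerical results of~\cite{Bel}. Section~\ref{sec:disc} contains some remarks on the method.

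\section{Congruence subgroups, Coxeter polyhedra and diagrams}\label{sec:prelim}

We realize $\Hy^n$ as the sheet $(x,x)=-1$, $x_0>0$, for the form $(x,y)=-x_0y_0+x_1y_1+\dots+x_ny_n$. Thus $\cosh d(x,y)=-(x,y)$, and the tangent space at $x$ is the $n$-dimensional Euclidean space $x^\perp$.

\begin{definition}
Let $f$ be a quadratic form of signature $(n,1)$ over a totally real number field $k\subset\R$, all of whose other conjugates are positive definite. Let $\Ort_0(f,\cO)\subset\isom$ be the group of its integral automorphisms preserving $\Hy^n$. A subgroup of $\isom$ commensurable with such a group is a \emph{congruence subgroup} if it contains all elements of $\Ort_0(f,\cO)$ that are trivial modulo some fixed nonzero ideal of $\cO$.
\end{definition}

The next two theorems, which are also used in~\cite{Bel}, are needed only for the results in a fixed dimension.

\begin{theorem}[Vign\'eras~\cite{Vig}, Burger--Sarnak~\cite{BS}]\label{thm:gap}
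Put $\delta(2)=\frac3{16}$ and $\delta(n)=\frac{2n-3}4$ for $n\ge3$. If $\Gamma$ is a congruence subgroup, then $\lambda_1(\Hy^n/\Gamma)\ge\delta(n)$. In other words, $\delta(n)\int\varphi^2\le\int|\nabla\varphi|^2$ for every bounded Lipschitz function $\varphi$ of mean zero on $\Hy^n/\Gamma$.
\end{theorem}

\begin{theorem}[Wang~\cite{W} for $n\ge4$, Borel~\cite{Bo} for $n=2,3$]\label{thm:WB}
For given $n$ and $C$, the arithmetic lattices in $\isomp$ of covolume at most $C$ form finitely many conjugacy classes.
\end{theorem}

We recall the basic properties of a Coxeter polyhedron $P$ of a reflection group $\Gamma$ (see~\cite{V85}). It meets every $\Gamma$-orbit in exactly one point, and it is the union of a compact set and finitely many cusps. It is bounded by finitely many hyperplanes $H_i$, its \emph{walls}. If $e_i$ is the inward unit normal to $H_i$, then $(x,e_i)=\sinh d(x,H_i)$ for $x\in P$, and for $i\ne j$ the number $a_{ij}=-(e_i,e_j)$ belongs to the set
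\[
A=\{\cos(\pi/m): m=2,3,4,\dots\}\cup[1,\infty).
\]

A \emph{diagram} is a finite set of nodes with a weight $a_{ij}=a_{ji}\in A$ for each pair of distinct nodes. Two nodes are \emph{neighbours} if their weight is nonzero, and hence at least $\frac12$. A \emph{leaf} is a node with exactly one neighbour. The \emph{Gram matrix} has diagonal entries $1$ and off-diagonal entries $-a_{ij}$. Any set of walls of $P$ forms a diagram, and a subdiagram always keeps all the weights between its nodes.

\begin{theorem}[Coxeter~\cite{Cox}; see {\cite[Section~2.7]{Hum}}]\label{thm:cox}
A connected diagram with ten nodes and a positive semidefinite Gram matrix is one of $A_{10}$, $B_{10}$, $D_{10}$, $\widetilde A_9$, $\widetilde B_9$, $\widetilde C_9$, $\widetilde D_9$.
\end{theorem}

Each of these is a cycle or a path with edges of weight $\frac12$, except that an end edge of the path may be given weight $1/\sqrt2$ or be replaced by two edges of weight $\frac12$ leading to leaves. For a node $j$ which is not a leaf, put
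\[
\mu(j)=\sum_{i\text{ a leaf}}a_{ij}^2+\sum_{i\text{ not a leaf}}a_{ij},
\]
where $i$ runs over the neighbours of $j$. Call a diagram \emph{thin} if each node has at most three neighbours and $\mu(j)\le1$ for all non-leaves $j$. The seven diagrams above are thin, because in them $\mu(j)$ is $\frac12+\frac14$, $\frac12+\frac12$ or $\frac12+\frac14+\frac14$.

\begin{prop}\label{prop:thin}
There is a constant $\eps>0$, independent of $n$ and $P$, such that $\sinh2\eps<1$ and the following holds. If ten or more walls of $P$ lie within distance $2\eps$ of a point $x\in P$ and form a connected diagram $\Sigma$, then $\Sigma$ is thin.
\end{prop}

\begin{proof}
Let $G$ be the Gram matrix of a connected diagram with ten nodes. If some weight is at least $0.9$, then there are distinct nodes $i,j,l$ with $a_{ij}\ge0.9$ and $a_{jl}\ge0.5$. The vector $c$ with $c_i=0.9$, $c_j=1$, $c_l=0.5$ and all other entries zero has $|c|^2=2.06$ and $c^TGc\le-0.06$, so $G$ has an eigenvalue less than $-\frac1{40}$. Only finitely many elements of $A$ are less than $0.9$, so only finitely many matrices $G$ remain. Hence there is an absolute constant $0<\gamma\le\frac1{40}$ such that the least eigenvalue of $G$ never lies in $(-\gamma,0)$. Choose $\eps>0$ with $10\sinh^22\eps<\gamma$.

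Now let $G$ be the Gram matrix of a connected subdiagram of $\Sigma$ with ten nodes, and put $s_i=(x,e_i)$. The vectors $e_i+s_ix$ lie in the Euclidean space $x^\perp$ and have Gram matrix $(G_{ij}+s_is_j)$. Therefore
\[
c^TGc\ge-\Big(\sum c_is_i\Big)^2>-\gamma|c|^2\qquad\text{for all }c\ne0.
\]
By the choice of $\gamma$, the matrix $G$ is positive semidefinite. By Theorem~\ref{thm:cox}, the subdiagram is thin.

Any connected subdiagram of $\Sigma$ with fewer than ten nodes extends to a connected one with ten nodes, which is thin. So no node of $\Sigma$ has four neighbours. Given a non-leaf $j$, take $j$, its neighbours, and a second neighbour of each of those that is not a leaf. These are at most seven nodes, and in any subdiagram containing them $\mu(j)$ has the same value as in $\Sigma$. Thus $\mu(j)\le1$.
\end{proof}

\section{Finiteness theorems}\label{sec:fin}

Let $\Gamma$ be a congruence reflection group, $P$ its Coxeter polyhedron and $V=\vol(P)$. Consider the function
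\[
F(p)=\int_P\log\cosh d(p,x)\,d\vol(x),\qquad p\in\Hy^n.
\]
It is finite, since volume decays exponentially in the cusps. It is differentiable, since the integrand is smooth and $1$-Lipschitz in $p$. It tends to infinity with $p$, so it has a minimum, and we choose coordinates in which the minimum is at $o=(1,0,\dots,0)$. The vanishing of $\nabla F(o)$ says that the functions
\[
\varphi_j=x_j/x_0,\qquad j=1,\dots,n,
\]
have mean zero on $P$. With $r=d(o,x)$, the map $(\varphi_1,\dots,\varphi_n)$ is $\tanh r$ times the unit direction from $o$ to $x$. As $x_0=\cosh r$, we get
\[
\sum\varphi_j^2=1-x_0^{-2},\qquad
\sum|\nabla\varphi_j|^2=x_0^{-4}+(n-1)x_0^{-2}\le n\,x_0^{-2}.
\]

Every bounded Lipschitz function on $P$ extends by reflections to a bounded $\Gamma$-invariant Lipschitz function on $\Hy^n$. So Theorem~\ref{thm:gap} applies to each $\varphi_j|_P$. Adding up the $n$ inequalities, we obtain
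\begin{equation}\label{eq:main}
\int_Px_0^{-2}\,d\vol\ge\eta V,\qquad\text{where }\eta=\frac{\delta(n)}{n+\delta(n)}.
\end{equation}
The integrand is at most $1$ on the ball $B=\{x_0^2\le2/\eta\}$ and at most $\eta/2$ outside it. Hence $V\le2\vol(B)/\eta$, a bound depending only on $n$.

By Theorem~\ref{thm:WB}, the orientation-preserving subgroup $\Gamma^+$ of $\Gamma$ lies in one of finitely many conjugacy classes. The group $\Gamma$ lies between $\Gamma^+$ and its normalizer in $\isom$, and a lattice has finite index in its normalizer. So each $\Gamma^+$ comes from finitely many $\Gamma$, and we have proved the first statement.

\begin{theorem}\label{thm1}
In each dimension $n\ge2$, the congruence reflection groups form finitely many conjugacy classes in $\isom$.
\end{theorem}

For the rest of this section $P$ is the Coxeter polyhedron of an arbitrary reflection group, and $\eps$ is the constant of Proposition~\ref{prop:thin}. For $\rho>0$ let
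\[
P_\rho=\{x\in\Hy^n:(x,e_i)\ge\sinh\rho\text{ for all }i\}.
\]
This set is compact, because otherwise $P$ would contain infinitely many disjoint balls of radius $\rho$. If we start at $x$ and travel a distance $t$ in the direction of a unit vector $u\in x^\perp$, we reach the point $y=x\cosh t+u\sinh t$, and
\begin{equation}\label{eq:step}
(y,e_i)=(x,e_i)\cosh t+(u,e_i)\sinh t.
\end{equation}

\begin{prop}\label{prop:ball}
If $n\ge9$, then $P$ contains a ball of radius $2\eps$.
\end{prop}

\begin{proof}
Since the sets $P_\rho$ are compact, the function $\min_i(x,e_i)$ attains its maximum $s>0$ at some point $x\in P$. Suppose that $s\le\sinh2\eps$. Let $\Sigma$ be the diagram of the walls with $(x,e_i)=s$.

No unit vector $u\in x^\perp$ satisfies $(u,e_i)\ge0$ for all $i\in\Sigma$, since by~\eqref{eq:step} a short step in the direction $u$ would increase the minimum. Therefore the vectors $e_i+sx$, $i\in\Sigma$, generate all of $x^\perp$ as a convex cone. It follows that $|\Sigma|\ge n+1\ge10$ and that $\sum c_i(e_i+sx)=0$ for some numbers $c_i>0$. Taking the product with $e_j$ gives
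\begin{equation}\label{eq:sub}
\sum_{i\in\Sigma}c_i(e_i,e_j)=-s^2\sum_{i\in\Sigma}c_i<0,
\quad\text{that is,}\quad c_j<\sum_{i\ne j}a_{ij}c_i\qquad(j\in\Sigma).
\end{equation}
In particular, for each connected component $C$ of $\Sigma$ the vector $\sum_{i\in C}c_ie_i$ has negative square. Two vectors of negative square cannot be orthogonal, so $\Sigma$ is connected. By Proposition~\ref{prop:thin} it is thin.

Among the non-leaves of $\Sigma$ choose $j$ with the largest $c_j$. If $i$ is a leaf attached to $j$, then $c_i<a_{ij}c_j$ by~\eqref{eq:sub}. Applying~\eqref{eq:sub} to $j$ itself, we get $c_j<\mu(j)c_j\le c_j$, which is absurd.
\end{proof}

Put $\theta=\cosh\eps-1$ and suppose that $n\ge108/\theta^4$. By Proposition~\ref{prop:ball} the compact set $P_\eps$ is not empty. Fix $o\in\Hy^n$ and let $x$ be a point of $P_\eps$ farthest from $o$. We shall find a point of $P_\eps$ that is still farther.

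Let $J$ be the diagram of the walls at distance less than $2\eps$ from $x$. Each component of $J$ is either thin or has at most nine nodes, so every node has at most eight neighbours. Choosing nodes one at a time and discarding their neighbours, we find at least $|J|/9$ pairwise orthogonal vectors $e_i$. Hence $|J|\le9n$.

Let $u$ be uniformly distributed on the unit sphere of $x^\perp$. For $w\in x^\perp$ the mean value of $(u,w)^4$ is $3|w|^4/(n(n+2))$. For $i\in J$ the projection of $e_i$ to $x^\perp$ has square $1+(x,e_i)^2\le2$. So the mean value of $\sum_{i\in J}(u,e_i)^4$ is at most
\[
9n\cdot\frac{12}{n(n+2)}=\frac{108}{n+2}<\theta^4 .
\]
Thus some unit vector $u\in x^\perp$ has $|(u,e_i)|\le\theta$ for all $i\in J$. Changing its sign if necessary, we may also assume that $(u,o)\le0$.

Consider $y=x\cosh\eps+u\sinh\eps$. For $i\in J$, formula~\eqref{eq:step} gives
\[
(y,e_i)\ge(\cosh\eps-\theta)\sinh\eps=\sinh\eps .
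\]
For $i\notin J$ we also have $(y,e_i)\ge\sinh\eps$, because $d(x,H_i)\ge2\eps$ and $d(x,y)=\eps$. So $y\in P_\eps$. On the other hand,
\[
\cosh d(y,o)=\cosh d(x,o)\cosh\eps-(u,o)\sinh\eps>\cosh d(x,o).
\]
This contradicts the choice of $x$ and proves the second statement.

\begin{theorem}\label{thm2}
If $n\ge108/(\cosh\eps-1)^4$, then $\isom$ contains no reflection groups of finite covolume. In particular, it contains no congruence reflection groups.
\end{theorem}

\section{Quantitative results}\label{sec:quant}

The numerical results in~\cite[Section~4]{Bel} use a single fact about congruence reflection groups, namely that their covolume is at most $(n/\delta(n))^{n/2}\vol(\Sph^n)$. Inequality~\eqref{eq:main} gives slightly more.

\begin{prop}\label{prop:vol}
For $n\ge4$, every congruence reflection group $\Gamma\subset\isom$ satisfies
\[
\vol(\Hy^n/\Gamma)\le\frac34\left(\frac n{\delta(n)}\right)^{n/2}\vol(\Sph^n).
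\]
\end{prop}

\begin{proof}
We use $\xi=(x_1,\dots,x_n)\in\R^n$ as coordinates on $\Hy^n$. Then $x_0^{-2}=\psi(|\xi|^{-2})$ and $\eta=\psi(\delta(n)/n)$ for the increasing concave function $\psi(z)=z/(1+z)$. By~\eqref{eq:main} and Jensen's inequality, the mean of $|\xi|^{-2}$ over $P$ is at least $\delta(n)/n$.

Let $\beta_n$ be the volume of the Euclidean unit ball, and define $S$ by $V=\beta_nS^n$. The hyperbolic measure $d\xi/x_0$ has density at most $1$. Among all measures of mass $V$ with this property, the integral of $|\xi|^{-2}$ is largest for Lebesgue measure on the ball $|\xi|\le S$, where the mean is $n/((n-2)S^2)$. Therefore
\[
S^2\le\frac n{n-2}\cdot\frac n{\delta(n)},\qquad
V\le\beta_n\left(\frac n{n-2}\right)^{n/2}\left(\frac n{\delta(n)}\right)^{n/2}.
\]
The factor $(n/(n-2))^{n/2}$ decreases with $n$ and equals $4$ for $n=4$. The ratio $\vol(\Sph^n)/\beta_n=2\int_0^1(1-\tau^{2/n})^{-1/2}\,d\tau$ increases with $n$ and equals $\frac{16}3$ for $n=4$. The proposition follows.
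\end{proof}

The explicit bounds of~\cite[Propositions~4.1 and~4.2]{Bel} concern only dimensions $n\ge4$. They say that $n\le12$ for cocompact congruence reflection groups and $n\le27$ in general, and they restrict the fields of definition. All of them follow from Proposition~\ref{prop:vol} by the comparison with the covolume formulas of~\cite{B1,BE} that is carried out in~\cite{Bel}. We do not simplify that numerical step. It is not needed for Theorems~\ref{thm1} and~\ref{thm2}.

\section{Discussion}\label{sec:disc}

\subsection{}
Theorem~\ref{thm2} is the qualitative form of the theorem of Vinberg, Prokhorov and Khovanskii. Our constant is effective, since $\gamma$ is determined by finitely many $10\times10$ matrices, but it is enormously larger than the bounds in~\cite{V84,Pr,GZ,Kol}. It would be interesting to know how far it can be reduced by choosing the step and its direction more carefully.

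\subsection{}
The number ten in Proposition~\ref{prop:thin} is the one familiar from the classification of hyperbolic Coxeter simplices~\cite[Section~6.9]{Hum}. The gap $\gamma$ is a crude relative of McMullen's theorem~\cite{McM} that, among indefinite diagrams, $E_{10}$ minimizes the spectral radius of the Coxeter element. Neither result is used in our proof.

\subsection{}
The angle condition enters the proof of Theorem~\ref{thm2} only through the form of the set $A$. It cannot be weakened to acuteness, since the regular ideal simplex is acute-angled and has finite volume in every dimension. Negative curvature enters through the factor $\cosh t$ in~\eqref{eq:step}: a geodesic that starts out parallel to a wall moves away from it. This provides the margin $\theta$, which is absent in Euclidean space.

\end{document}
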